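\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\C{\mathbf C}
\def\F{\mathbf F}
\def\OK{\mathcal O}
\def\ga{\mathfrak a}
\def\gL{\mathfrak L}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\disc{disc}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\Frob{Frob}
\DeclareMathOperator\erfc{erfc}
\DeclareMathOperator\Tr{Tr}

\title{Explicit generators for anticyclotomic $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for a generator of each layer of the anticyclotomic
$\Z_p$-extension of an imaginary quadratic field. The generator is a sum of real
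radicals of products of sines, and there is no restriction on the field or on
the prime $p$. We derive a deterministic algorithm for computing the layers, and
we extend the construction to all imaginary abelian fields.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$ and an imaginary quadratic field $K$ with discriminant $D$,
quadratic character $\chi$ and class number $h$. Exactly one $\Z_p$-extension
$K_\infty$ of $K$ is Galois over $\Q$ with complex conjugation acting on
$\Gal(K_\infty/K)$ by inversion. This is the {\it anticyclotomic
$\Z_p$-extension}. We want to write down its layer $K_n$ of degree $p^n$ over $K$.

Br\"oker, Hubbard and Washington \cite{BHW} give two methods for the case that
$p=3$ and $3\mid D$. One of them locates $K_n$ inside a ring class field. The
other \cite[Thm.~6.1]{BHW} exhibits a product of cyclotomic $3$-units that is a
Kummer generator for $K_n(\zeta_{3^n})/K(\zeta_{3^n})$. It requires that $3$ be
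inert in $\Q(\sqrt{-D/3})$ and prime to the class number of that field, and the
authors single out the split case as a difficult one.

Our main result, Theorem \ref{main}, removes all of these hypotheses, including
the one on $p$. For a power $q>1$ of $p$, put $M=\lcm(|D|,q)$ and consider the
positive real numbers
\begin{equation}\label{rho}
\rho_b=\prod_{\substack{a\in(\Z/M\Z)^*\\ \chi(a)=1}}
\Bigl(4\sin^2\frac{\pi a}{M}\Bigr)^{\{ba^{-1}/q\}},\qquad b\in(\Z/q\Z)^*.
\end{equation}
Here $a^{-1}$ is the inverse of $a$ modulo $q$, and the braces denote the
fractional part. We prove that for every $n\ge1$, the choice $q=p^{n+t}$ gives
$$
K_n=K\Bigl(\sum_b\rho_b\Bigr),
$$
and that
$$
\kappa_n=\Bigl(\sum_{b\equiv1\bmod p^n}\rho_b\Bigr)^{p^n}
$$
lies in $K(\zeta_{p^n})$ and is a Kummer generator for
$K_n(\zeta_{p^n})/K(\zeta_{p^n})$. The {\it shift\/} $t$ does not depend on $n$
and is given in Definition \ref{shift}. It satisfies $0\le t\le v_p(h)+1$, and it
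is zero for $p\nmid6h$. For $t=0$ the sum in $\kappa_n$ has a single term. We show
that for $p=3$ and $3\mid D$, this happens exactly under the hypotheses of
\cite[Thm.~6.1]{BHW}. In general no product of cyclotomic $p$-units is a Kummer
generator, see Example \ref{split}.

Initial layers were determined in various cases in \cite{brink,CK,KO}. More
recently, Kundu and Washington \cite{KW} computed layers for $p=3$ by complex
multiplication, and Gras \cite{gras} gave an algorithm that finds $K_1$ for $p=3$
and any $K$ by eliminating candidates from a list of radicals. Norm-compatible
$p$-units are used to study $\Z_p$-extensions and their Kummer radicals in
\cite{KM,MN}. We have not found a closed formula covering all $K$, $p$ and $n$ in
the literature.

Two ingredients of the proof are known. The Galois character attached to the
numbers $\rho_b$ is a Deligne--Soul\'e cyclotomic element with trivial Tate twist,
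and Theorem \ref{recip} is a version of the explicit reciprocity law for such
elements, see \cite[Sec.~3]{HK}. We prove it directly for all $p$, using the
relation between Gauss sums and circular units that is developed in
\cite{anderson,coleman,miki}. What turns this character into a formula for the
layers is the use of {\it positive\/} radicals: sums of them cannot degenerate,
so that extracting roots and descending to $K$ involve no search.

Both methods of \cite{BHW} handle objects of size about $|D|$ or more, namely a
class polynomial or a product over the residues modulo $D$. So does
\eqref{rho}. In Section \ref{fast} we avoid this product and compute a polynomial
for $K_n$ in time $|D|^{1/2}(p^{n+t}\log|D|)^{O(1)}$, deterministically and without
any unproved assumption. For $t=0$, the time is therefore polynomial in the degree
$p^n$ and has exponent $1/2$ in $|D|$. We have not been able to remove $p^t$ from
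the bound, and the gain is lost if $p^t$ is a large power of $|D|$. The general
Kummer method \cite{CS} has different merits. Its main step, finding the class
group and units of $K(\zeta_{p^n})$, takes probabilistic subexponential time under
the extended Riemann hypothesis \cite{BPW}. This is better for fixed $p^n$, but it
is not polynomial in $p^n$.

Sections \ref{resolvents} and \ref{gauss} apply to any imaginary abelian base
field, and we return to that generality in Section \ref{abelian}. We take
$\overline\Q\subset\C$, $\zeta_m=\exp(2\pi i/m)$ and $\sqrt D=i\sqrt{|D|}$. We also
fix an embedding $\overline\Q\subset\overline\Q_p$, and $\log_p$ is the $p$-adic
logarithm. Frobenius elements are arithmetic, and homomorphisms on Galois groups
are continuous.

\section{Positive resolvents}\label{resolvents}

In this section $k$ is an imaginary abelian number field of conductor $f$, with
absolute Galois group $G_k$. We write $\iota$ for complex conjugation, and call a
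homomorphism $c$ on $G_k$ {\it odd\/} if $c(\iota g\iota)=-c(g)$ for all $g$.

Let $q>1$ be a power of $p$, and define $u\colon G_k\to(\Z/q\Z)^*$ by
$g\zeta_q=\zeta_q^{u(g)}$. Let $L\supseteq k(\zeta_q)$ be an abelian number field,
and let $x\in L$ be totally positive, meaning that all its conjugates are positive
real numbers. For $b\in(\Z/q\Z)^*$ we put
$$
\rho_b(x)=\prod_{\sigma\in\Gal(L/k)}(\sigma x)^{\{bu(\sigma)^{-1}/q\}}>0 .
$$
This is the classical shape of a Lagrange resolvent of a cyclic extension.

\begin{lemma}\label{char}
There is a unique homomorphism $c_x\colon G_k\to\Z/q\Z$ with
\begin{equation}\label{action}
g\rho_b(x)=\zeta_q^{\,u(g)\,b\,c_x(g)}\rho_{u(g)b}(x)
\end{equation}
for all $g$ and $b$. It has the following properties.
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item It is odd, and $c_{xx'}=c_x+c_{x'}$.
\item Replacing $q$ by a divisor $q'>1$ replaces $c_x$ by $c_x\bmod q'$.
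\item For $k(\zeta_q)\subseteq L'\subseteq L$, replacing $(L,x)$ by
$(L',N_{L/L'}x)$ does not change $c_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y_\sigma$ be the positive $q$-th root of $\sigma x$. For $g\in G_k$ we have
$gy_\sigma=\zeta_q^{e_\sigma(g)}y_{g\sigma}$ with $e_\sigma(g)\in\Z/q\Z$. Put
\begin{equation}\label{cdef}
c_x(g)=\sum_{\sigma\in\Gal(L/k)}u(g\sigma)^{-1}e_\sigma(g).
\end{equation}
The exponent of $y_\sigma$ in $\rho_b(x)$ is the least positive residue of
$bu(\sigma)^{-1}$, and this is also the exponent of $y_{g\sigma}$ in
$\rho_{u(g)b}(x)$. Hence \eqref{action} holds. That relation determines $c_x$, and
applying it twice shows that $c_x$ is a homomorphism.

Since $\iota$ fixes every $y_\sigma$ and $L$ is abelian over $\Q$, we have
$e_\sigma(\iota g\iota)=-e_\sigma(g)$, so $c_x$ is odd. The other statements follow
from \eqref{cdef} as well. Indeed, the new positive roots are the products
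$y_\sigma y'_\sigma$ in (a), the powers $y_\sigma^{q/q'}$ in (b), and the products of
the $y_\sigma$ over the cosets of $\Gal(L/L')$ in (c).
\end{proof}

For $j\in\Z/q\Z$ we define
$$
\theta_j(x)=\sum_{b\in(\Z/q\Z)^*}\zeta_q^{jb}\rho_b(x),\qquad\theta(x)=\theta_0(x).
$$
Because the $\rho_b(x)$ are positive, we have
\begin{equation}\label{positive}
\operatorname{Re}\theta_j(x)<\theta(x)\qquad\text{for }j\ne0.
\end{equation}

\begin{lemma}\label{gen}
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item We have $g\theta_j(x)=\theta_{j+c_x(g)}(x)$ for $g\in G_k$, and
$k(\theta(x))$ is the fixed field of $\ker c_x$.
\item Suppose that the image of $c_x$ has order $p^n>1$, and let
$\eta=\sum_{b\equiv1\bmod p^n}\rho_b(x)$. Then $\eta^{p^n}\in k(\zeta_{p^n})$ and
$k(\zeta_{p^n},\eta)=k(\zeta_{p^n},\theta(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula in (a) follows from \eqref{action} by taking $u(g)b$ as the new index
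of summation. By \eqref{positive}, the element $g$ fixes $\theta(x)$ if and only if
$c_x(g)=0$.

For (b), let $g\in G_k$ fix $\zeta_{p^n}$. Multiplication by $u(g)$ permutes the
residues $b\equiv1\bmod p^n$, and $\zeta_q^{c_x(g)}$ is a $p^n$-th root of unity.
Therefore \eqref{action} gives $g\eta=\zeta_q^{c_x(g)}\eta$. Both claims follow,
since $\eta>0$.
\end{proof}

We apply this to $M=\lcm(f,q)$, the field $L=\Q(\zeta_M)$ and the element
\begin{equation}\label{xr}
x_r=(1-\zeta_M^r)(1-\zeta_M^{-r})=4\sin^2(\pi r/M),
\end{equation}
where $r$ is an integer prime to $p$. If $q$ is multiplied by $p$, then $M$ either
stays the same or is multiplied by $p$. In the second case the conjugates of
$\zeta_{pM}$ over $\Q(\zeta_M)$ are the $\omega\zeta_{pM}$ with $\omega^p=1$, so
$1-\zeta_{pM}^{\pm r}$ has norm $1-\zeta_M^{\pm r}$. By Lemma \ref{char}, the
$c_{x_r}$ for varying $q$ are the reductions of a single odd homomorphism
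$$
c^{(r)}\colon G_k\to\Z_p .
$$
Like every homomorphism from $G_k$ to $\Z_p$, it is unramified outside $p$.

\section{Gauss sums}\label{gauss}

We identify the homomorphisms $c^{(r)}$ through their values on Frobenius elements.
We keep $k$, $q$ and $M=\lcm(f,q)$, and we write $\sigma_s$ for the automorphism
$\zeta_M\mapsto\zeta_M^s$. In this section $\chi$ is any odd character of
$\Gal(k/\Q)$, viewed as a primitive Dirichlet character. The number
$$
A(\chi)=\Bigl(1-\frac{\chi(p)}p\Bigr)\frac{L(1,\chi)}{\pi i}
$$
is nonzero, and it is algebraic by \eqref{Achi} below. For an ideal $\ga$ of $k$
prime to $p$, we write $\ga^e=(\alpha)$ with $e\ge1$ and put
$$
\Psi_\chi(\ga)=\frac{A(\chi)}e\sum_{\sigma\in\Gal(k/\Q)}
\chi(\sigma)^{-1}\log_p\sigma\alpha .
$$
This is well defined, because $\chi$ is odd and the quotient of a unit of $k$ by
its complex conjugate is a root of unity. The values lie in a finitely generated
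$\Z_p$-module, and $\Psi_\chi((\alpha))$ tends to $0$ as $\alpha$ tends to $1$ in
$k\otimes\Q_p$. By class field theory, we may view $\Psi_\chi$ as an odd
homomorphism $G_k\to\overline\Q_p$ that is unramified outside $p$.

Let $\ell\equiv1\bmod qM$ be a prime, and let $\gL$ be a prime of $\Q(\zeta_M)$
over $\ell$. We define $\ind\colon\F_\ell^*\to\Z/M\Z$ by
$y^{(\ell-1)/M}\equiv\zeta_M^{\ind y}\bmod\gL$. For $y\in\Q(\zeta_M)$ prime to $\gL$,
a Frobenius element $\Frob_\gL$ multiplies $y^{1/q}$ by $\zeta_q^{\ind y}$. Hence
\eqref{cdef} gives
\begin{equation}\label{frob}
c^{(r)}(\Frob_\gL)\equiv\sum_{a\in\Delta}a^{-1}
\bigl(\ind(1-\zeta_M^{ar})+\ind(1-\zeta_M^{-ar})\bigr)\pmod q,
\end{equation}
where $\Delta=\Gal(\Q(\zeta_M)/k)\subseteq(\Z/M\Z)^*$. We compare this with the sum
$$
S_\chi(\gL)=\sum_{\substack{a\bmod M\\ p\nmid a}}\chi(a)a^{-1}\ind(1-\zeta_M^a),
$$
which is defined modulo $q$. Congruences are taken with respect to the valuation
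ring $\overline\Z_p$ of $\overline\Q_p$.

\begin{theorem}\label{cong}
We have $S_\chi(\gL)\equiv\Psi_\chi(\Frob_\gL)\pmod{q/p}$.
\end{theorem}

The proof uses the logarithmic derivative of a Gauss sum, an idea that goes back
to Kummer; compare \cite{coleman}. Let $R=\Z_p[\zeta_\ell]\subset\overline\Q_p$ and
$\Lambda=R[T]/(T^M-1)$, and put
$$
\Gamma(T)=-\sum_{y\in\F_\ell^*}\zeta_\ell^{\,y}\,T^{-\ind y}\in\Lambda .
$$
The values $\Gamma(z)$ with $z^M=1$ are Gauss sums, and they are units at $p$.

\begin{lemma}\label{logder}
For $p\nmid a$, the number $\lambda_a=\frac1M\sum_{z^M=1}z^{-a}\log_p\Gamma(z)$ lies
in $R$, and
$$
a\lambda_a\equiv-\ind(1-\zeta_M^a)\pmod{q/p}.
$$
\end{lemma}
\begin{proof}
Put $\Gamma^*=-\sum_y\zeta_\ell^{-y}T^{\ind y}$. With $v$ and $y$ running over
$\F_\ell^*$, we have
$$
\Gamma^*\Gamma=\sum_vT^{\ind v}\sum_y\zeta_\ell^{\,y(1-v)}
=\ell-\frac{\ell-1}M\sum_{a\bmod M}T^a\equiv1\pmod q .
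$$
So $\Gamma$ is a unit of $\Lambda$. As $q$ divides $M$, the rule $\partial T^a=aT^a$
defines an $R$-linear derivation of $\Lambda/q\Lambda$. In this ring we get
$$
\frac{\partial\Gamma}\Gamma=\Gamma^*\partial\Gamma
=-\sum_vT^{\ind v}\sum_y\ind(y)\,\zeta_\ell^{\,y(1-v)} .
$$
For $v\ne1$ the inner sum equals $C+\ind(1-v)$, with $C=\sum_y\ind(y)\zeta_\ell^y$.
The $v$ with $\ind v=a$ are the roots of $X^{(\ell-1)/M}-\zeta_M^a$ modulo $\gL$.
Their number is divisible by $q$, and the product of the $1-v$ is $1-\zeta_M^a$.
Hence, for $a\ne0$, the coefficient of $T^a$ in $\partial\Gamma/\Gamma$ is
$-\ind(1-\zeta_M^a)$.

Let $\varphi$ be the endomorphism of $\Lambda$ that is the Frobenius on the
unramified ring $R$ and sends $T$ to $T^p$. We have
$\Gamma^p/\varphi(\Gamma)=1+pY$ with $Y\in\Lambda$. The series
$\log(1+pY)=\sum_{\nu\ge1}(-1)^{\nu-1}(p^\nu/\nu)Y^\nu$ has coefficients in $p\Z_p$,
also for $p=2$, so it equals $p\lambda$ for some $\lambda\in\Lambda$.
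Differentiating term by term gives
$$
p\,\partial\lambda=p\,\frac{\partial\Gamma}\Gamma
-\varphi(\Gamma^{-1})\,\partial\varphi(\Gamma)\qquad\text{in }\Lambda/q\Lambda .
$$
The last term involves only the $T^a$ with $p\mid a$. It therefore suffices to show
that for $p\nmid a$, the coefficient $\frac1M\sum_zz^{-a}\lambda(z)$ of $T^a$ in
$\lambda$ is $\lambda_a$. This holds because
$\lambda(z)-\log_p\Gamma(z)=-p^{-1}\log_p(\varphi\Gamma)(z)$ depends only on $z^p$,
while $\sum_{\omega^p=1}\omega^{-a}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
We have $\Gamma(1)=1$. For $b\not\equiv0\bmod M$, Stickelberger's theorem
\cite[Sec.~6.1--6.2]{lcw} says that $\Gamma(\zeta_M^b)^M$ lies in $\Q(\zeta_M)$ and
generates the ideal $\prod_s(\sigma_s^{-1}\gL)^{M\{bs/M\}}$, where $s$ runs over
$(\Z/M\Z)^*$. All conjugates of $\Gamma(\zeta_M^b)$ have absolute value $\sqrt\ell$.

Write $\gL^e=(\beta)$. Let $B(y)=\{y\}-\frac12$ for $y\notin\Z$, and $B(y)=0$ for
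$y\in\Z$. The two numbers
$$
\Gamma(\zeta_M^b)^{2Me}\ell^{-Me}\quad\text{and}\quad
\prod_s(\sigma_s^{-1}\beta)^{2MB(bs/M)}
$$
generate the same ideal. As $B$ is odd, all conjugates of both have absolute value
$1$. Their quotient is thus a root of unity, and we obtain
\begin{equation}\label{stick}
\log_p\Gamma(\zeta_M^b)=\tfrac12\log_p\ell
+\frac1e\sum_sB(bs/M)\log_p\sigma_s^{-1}\beta .
\end{equation}

Put $\hat\chi(b)=\frac1M\sum_{p\nmid a}\chi(a)\zeta_M^{-ab}$. This is an odd function
on $\Z/M\Z$ that satisfies $\hat\chi(bs^{-1})=\chi(s)\hat\chi(b)$. The Fourier series
$B(y)=-\sum_{\nu\ge1}\sin(2\pi\nu y)/(\pi\nu)$ gives
\begin{equation}\label{Achi}
\sum_{b\bmod M}\hat\chi(b)B(b/M)
=-\frac1{\pi i}\sum_{\nu\ge1,\ p\nmid\nu}\frac{\chi(\nu)}\nu=-A(\chi).
\end{equation}
We now combine Lemma \ref{logder} with \eqref{stick} and \eqref{Achi}. The term
$\frac12\log_p\ell$ drops out because $\hat\chi$ is odd, and modulo $q/p$ we find
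$$
S_\chi(\gL)\equiv-\sum_{b\bmod M}\hat\chi(b)\log_p\Gamma(\zeta_M^b)
=\frac{A(\chi)}e\sum_s\chi(s)\log_p\sigma_s^{-1}\beta .
$$
The right side is the value of $\Psi_\chi$ on the norm of $\gL$ to $k$, which is
$\Psi_\chi(\Frob_\gL)$.
\end{proof}

The loss of a factor $p$ in the modulus and the restriction on $\ell$ both
disappear when we let $q$ grow.

\begin{lemma}\label{limit}
Let $c$ be a $\overline\Z_p$-linear combination of the $c^{(r)}$, and let $d\in\Z$.
Suppose that $c(\Frob_\gL)\equiv d\,S_\chi(\gL)\pmod q$ for all $q$ and all $\gL$ as
above. Then $c=d\,\Psi_\chi$.
\end{lemma}
\begin{proof}
Put $\delta=c-d\,\Psi_\chi$. Modulo $(q/p)\overline\Z_p$, this homomorphism has
finite image. By Theorem \ref{cong}, its reduction vanishes on the Frobenius
elements of almost all primes of degree one of $\Q(\zeta_{qM})$. By the Chebotarev
density theorem, the reduction vanishes on the absolute Galois group of that field.
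Since $q$ is arbitrary, $\delta$ vanishes on every automorphism that fixes all roots
of unity. For $g\in G_k$, the commutator $\iota g\iota g^{-1}$ is such an
automorphism. As $\delta$ is odd, we get $-2\delta(g)=0$.
\end{proof}

\section{Reciprocity and the shift}\label{shiftsec}

We return to the imaginary quadratic field $K$ and its character $\chi$, and we
abbreviate $c=c^{(1)}$. Let $\OK$ be the maximal order of $K$, let $w=\#\OK^*$, and
let $H$ be the Hilbert class field. We evaluate $c$ on ideals through the Artin map.

\begin{theorem}\label{recip}
Let $\ga$ be an ideal of $K$ prime to $p$, with $\ga^e=(\alpha)$. Then
$$
c(\ga)=\frac{2h}w\Bigl(1-\frac{\chi(p)}p\Bigr)
\frac{\log_p(\alpha/\bar\alpha)}{e\sqrt D}.
$$
\end{theorem}
\begin{proof}
Here $\Delta$ is the kernel of $\chi$ on $(\Z/M\Z)^*$, and $-\Delta$ is its
complement. For $r=1$ the right side of \eqref{frob} is therefore $S_\chi(\gL)$, and
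Lemma \ref{limit} gives $c=\Psi_\chi$. It remains to substitute the class number
formula $L(1,\chi)/(\pi i)=2h/(w\sqrt D)$.
\end{proof}

In particular, the odd homomorphism $c$ is nonzero, so its kernel has fixed field
$K_\infty$. To know which layer belongs to $c\bmod q$, we need the image of $c$.

\begin{definition}\label{shift}
The {\it shift\/} of $K$ at $p$ is $t=v_p([H:H\cap K_\infty])+t_0$, where
$$
t_0=\begin{cases}
1&\text{if }p=3,\ D\equiv-3\bmod9\text{ and }D\ne-3,\\
1&\text{if }p=2,\ 8\nmid D\text{ and }D\ne-4,\\
0&\text{otherwise.}
\end{cases}
$$
\end{definition}

For odd $p$, the number $p^t$ is known to be the order of the torsion subgroup of the
Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $p$.
See \cite{gras}, where $p$-adic logarithms of ideals are also used to describe
$K_\infty$. We do not need this interpretation.

\begin{lemma}\label{image}
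We have $c(G_K)=p^t\Z_p$.
\end{lemma}
\begin{proof}
Let $\OK_p=\OK\otimes\Z_p$ and $U=\OK_p^*/\Z_p^*$, and define $\mu\colon U\to\Q_p$ by
$\mu(\beta)=\log_p(\beta/\bar\beta)/\sqrt D$. The group $c(G_H)$ is the closure of the
set of values of $c$ on principal ideals. By Theorem \ref{recip}, it equals
$(2h/w)(1-\chi(p)/p)\,\mu(U)$.

The image $U'$ of $1+p^2\OK_p$ in $U$ has index $p^2(1-\chi(p)/p)$. The logarithm
maps $1+p^2\OK_p$ isomorphically onto $p^2\OK_p$, and $y\mapsto(y-\bar y)/\sqrt D$ maps
$\OK_p$ onto $\Z_p$ with kernel $\Z_p$. Hence $\mu$ maps $U'$ isomorphically onto
$p^2\Z_p$. With $W=\ker\mu$, we get $[\mu(U):p^2\Z_p]=p^2(1-\chi(p)/p)/\#W$, and
therefore
$$
c(G_H)=\frac{2h\,\#W}w\,\Z_p .
$$
This group has index $[H\cap K_\infty:K]$ in $c(G_K)$, so it remains to show that
$v_p(2\,\#W/w)=t_0$.

The map $\beta\mapsto\beta/\bar\beta$ identifies $W$ with the group of roots of unity of
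the form $\beta/\bar\beta$ with $\beta\in\OK_p^*$. For odd $p$, there is no such root of
order $p$ unless $K\otimes\Q_p=\Q_3(\zeta_3)$, that is, unless $p=3$ and
$D\equiv-3\bmod9$. In that case $\beta=\zeta_3$ gives one, and $v_3(\#W)=1$.

For $p=2$, the only element of order $2$ and norm $1$ is $-1$. It has the required
form if and only if $\Q_2\sqrt D$ contains a unit, that is, if and only if $8\nmid D$.
An element of order $4$ would need $K\otimes\Q_2=\Q_2(i)$ and a unit in
$\Q_2\cdot(1\pm i)$, and there is no such unit. Thus $v_2(\#W)$ is $1$ for $8\nmid D$
and $0$ otherwise. Since $w=6$ for $D=-3$, $w=4$ for $D=-4$, and $w=2$ in all other
cases, the lemma follows.
\end{proof}

\section{Generators in closed form}\label{closed}

We can now prove the formulas from the introduction.

\begin{theorem}\label{main}
Let $K$ be any imaginary quadratic field, $p$ any prime, and $n\ge1$. Put
$q=p^{n+t}$, with $t$ as in Definition \ref{shift}, and define $\rho_b$ for
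$b\in(\Z/q\Z)^*$ by \eqref{rho}.
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item The number $\theta=\sum_b\rho_b$ generates $K_n$ over $K$. Its minimal polynomial
over $K$ is
$$
\prod_{j\bmod p^n}\Bigl(X-\sum_b\zeta_{p^n}^{jb}\rho_b\Bigr)\in\Z[X].
$$
\item The number $\kappa_n=\bigl(\sum_{b\equiv1\bmod p^n}\rho_b\bigr)^{p^n}$ lies in
$K(\zeta_{p^n})$, and
$$
K_n(\zeta_{p^n})=K\bigl(\zeta_{p^n},\kappa_n^{1/p^n}\bigr).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
With $x_1$ as in \eqref{xr}, we have $\rho_b=\rho_b(x_1)$ and $c_{x_1}=c\bmod q$. By
Lemma \ref{image}, the image of $c_{x_1}$ is $p^t\Z/q\Z$, of order $p^n$. The fixed
field of its kernel lies in $K_\infty$, so it is $K_n$. Lemma \ref{gen} now gives (b)
and the equality $K_n=K(\theta)$. It also shows that the conjugates of $\theta$ over
$K$ are the $\theta_j(x_1)$ with $p^t\mid j$. These are algebraic integers, and $\iota$
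permutes them. The minimal polynomial therefore has coefficients in $\Z$.
\end{proof}

For $1<q\le p^t$, the same argument shows that $\sum_b\rho_b$ is a rational integer.
So one need not know $t$ in advance: as $q$ runs through the powers of $p$, the first
$t$ sums are rational and the following ones generate $K_1,K_2,\ldots$ in turn.

\begin{example}
Take $K=\Q(i)$, so that $t=0$ for all $p$. For $p=2$, the values $q=2$ and $q=4$ give
$\theta=2^{1/2}$ and $\theta=2^{1/4}$. For $p=q=5$ we find
$\rho_1=\rho_4^{-1}\approx2.6400$ and $\rho_2=\rho_3^{-1}\approx2.1665$. The first
layer of the anticyclotomic $\Z_5$-extension is given by
$$
X^5-10X^3-80X^2-215X-176 .
$$
\end{example}

\begin{example}
Let $p=q=3$ and $D\ne-3$. Let $F=\Q(\sqrt{-3D})$ be the mirror field, with character
$\chi_F$, class number $h_F$ and fundamental unit $\epsilon>1$. The norm $\xi$ of $x_1$
to $K(\zeta_3)$ lies in $F$. Its conjugate $\xi'$ satisfies $\xi\xi'=1$, as $M$ is not a
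prime power. Dirichlet's class number formula gives
$$
\xi/\xi'=\prod_{a\in(\Z/M\Z)^*}|1-\zeta_M^a|^{\chi_F(a)}=\epsilon^{-2(1-\chi_F(3))h_F},
$$
and hence $\rho_1^3=\xi\xi'^2=\epsilon^{(1-\chi_F(3))h_F}$. By \eqref{action}, we have
$t=0$ if and only if $\rho_1\notin K(\zeta_3)$. This holds if and only if $3$ does not
split in $F$ and $3\nmid h_F$. For $3\mid D$, these are the hypotheses of
\cite[Thm.~6.1]{BHW}.
\end{example}

\begin{example}\label{split}
For $K=\Q(\sqrt{-39})$, the prime $p=3$ splits in $F=\Q(\sqrt{13})$. We have $h=4$ and
$t=1$, so the first layer needs $q=9$. We find $\rho_1\approx2.28642$,
$\rho_4\approx83.12360$ and $\rho_7\approx0.00526$, with $\rho_{-b}=\rho_b^{-1}$. The
minimal polynomial of $\theta$ is $X^3-48816X-7536960$, and
$$
\kappa_1=(\rho_1+\rho_4+\rho_7)^3=288\,(13085-3029\sqrt{13}).
$$
The valuations of $\kappa_1$ at the two primes of $K(\zeta_3)$ over $3$ are $4$ and $8$.
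These differ modulo $3$, so every Kummer generator for $K_1(\zeta_3)/K(\zeta_3)$ has
distinct valuations at the two primes. On the other hand, a product of integral powers
of roots of unity and numbers $1-\zeta$ generates a Galois stable ideal. No such
product is a Kummer generator for this extension.
\end{example}

\section{Reducing the run time}\label{fast}

The product \eqref{rho} has $\phi(M)/2$ factors, and the polynomial in Theorem
\ref{main} can have very large coefficients. In this section we deal with both
problems.

\begin{theorem}\label{algo}
There is a deterministic algorithm that, given $D$, $p$ and $n$, computes a monic
polynomial $P\in\Z[X]$ of degree $p^n$ with $K_n\cong K[X]/(P)$ in
$$
|D|^{1/2}\,(p^{n+t}\log|D|)^{O(1)}
$$
bit operations. The space used, and in particular the size of $P$, is
$(p^{n+t}\log|D|)^{O(1)}$. The implied constants are absolute.
\end{theorem}

Fix a power $q>1$ of $p$, and call a quantity {\it small\/} if it is bounded by
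$(q\log|D|)^{O(1)}$. Let $F$ now be the maximal real subfield of $L=K(\zeta_q)$. It has
degree $d\le q$, and in this section $\sigma$ runs over $\Gal(L/K)\cong\Gal(F/\Q)$. Let
$\xi\in F$ be the norm of $x_1$ from $\Q(\zeta_M)$ to $L$. By Lemma \ref{char}, we have
$c_x=c\bmod q$ for every $x=\xi\gamma^{2q}$ with $\gamma\in F^*$. We will find such an $x$
of small size without ever writing down $\xi$. In the two lemmas we assume that $M$ is
not a prime power, so that $\xi$ is a unit.

\begin{lemma}\label{logs}
The numbers $\log\sigma\xi$ can be computed with error at most $2^{-B}$ in time
$|D|^{1/2}(Bq\log|D|)^{O(1)}$ and space $(Bq\log|D|)^{O(1)}$.
\end{lemma}
\begin{proof}
By Fourier inversion, it suffices to compute $\sum_\sigma\psi(\sigma)\log\sigma\xi$ for
each character $\psi$ of $\Gal(F/\Q)$. For trivial $\psi$ the sum is $0$. Otherwise we
view $\psi$ as an even primitive Dirichlet character of conductor $m\mid M$. The
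classical formula $2L'(0,\psi)=-\sum_{a\bmod m}\psi(a)\log|1-\zeta_m^a|$ and the norm
relations for the numbers $1-\zeta$ give
$$
\sum_\sigma\psi(\sigma)\log\sigma\xi=\sum_{a\in(\Z/M\Z)^*}\psi(a)\log|1-\zeta_M^a|
=-2L'(0,\psi)\prod_{\ell\mid M}(1-\psi(\ell)).
$$
We find the primes $\ell\mid M$ by trial division of $D$.

Let $\tau(\psi)=\sum_a\psi(a)\zeta_m^a$. At $s=0$, the theta integral that proves the
functional equation of $L(s,\psi)$ \cite[Ch.~9]{dav} reads
$$
2L'(0,\psi)=\sum_{\nu\ge1}\psi(\nu)E_1\Bigl(\frac{\pi\nu^2}m\Bigr)
+\tau(\psi)\sum_{\nu\ge1}\frac{\bar\psi(\nu)}\nu\erfc\Bigl(\nu\sqrt{\frac\pi m}\Bigr),
$$
where $E_1(y)=\int_1^\infty\exp(-yv)\,dv/v$. The terms decay like $\exp(-\pi\nu^2/m)$, so
$O(\sqrt{m(B+\log M)})$ of them suffice. We have $m\le q|D|$, and each value of $E_1$ and
$\erfc$ takes time $(B+\log M)^{O(1)}$ by the series expansions of these functions.

Finally, $\psi=\psi_1\psi_2$, where $\psi_1$ has $p$-power conductor $m_1\le4q$, and
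$\psi_2$ is trivial or a Kronecker symbol, with conductor $m_2$ prime to $p$. Each value
of $\psi$ can thus be found in small time. We have
$\tau(\psi)=\psi_1(m_2)\psi_2(m_1)\tau(\psi_1)\tau(\psi_2)$. Here $\tau(\psi_1)$ is a sum of
at most $4q$ terms, and by Gauss $\tau(\psi_2)$ equals $\sqrt{m_2}$ or $i\sqrt{m_2}$
according as $\psi_2$ is even or odd.
\end{proof}

The next lemma uses the repeated squaring and reduction familiar from {\it compact
representations\/} of units \cite{thiel}. We need two results from \cite{LLL}. In a
lattice of rank $d$ and covolume $V$ given by a rational Gram matrix, a nonzero vector
of length at most $2^{(d-1)/4}V^{1/d}$ can be found in polynomial time. Polynomials over
$\Q$ can be factored in polynomial time.

\begin{lemma}\label{compact}
In time $|D|^{1/2}(q\log|D|)^{O(1)}$ and small space, one can compute elements
$\beta_1,\ldots,\beta_J\in F^*$ of small total size such that
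$\gamma=\prod_i\beta_i^{2^{J-i}}$ is an algebraic integer and all the numbers
$|\log\sigma(\xi\gamma^{2q})|$ are small.
\end{lemma}
\begin{proof}
We work in the order $R=F\cap\Z[\sqrt D,\zeta_q]$. Linear algebra gives a basis and a
multiplication table of small size. Put $C=2^{d+2}\disc(R)^{1/(2d)}$, so that $\log C$ is
small. The definition of $\xi$ shows that $|\log\sigma\xi|\le2M\log M$. Let $J$ be the
least integer with $2^J\ge2M\log M$, and put
$$
z_{i,\sigma}=(\sigma\xi)^{2^{i-J}/(2q)},\qquad0\le i\le J.
$$
We have $z_{i+1,\sigma}=z_{i,\sigma}^2$ and $\prod_\sigma z_{i,\sigma}=1$. We construct
elements $\gamma_0=1$ and $\gamma_{i+1}=\beta_{i+1}\gamma_i^2$ of $R$ that satisfy
\begin{equation}\label{reduced}
C^{-d}\le z_{i,\sigma}|\sigma\gamma_i|\le C\qquad\text{for all }\sigma .
\end{equation}
This holds for $i=0$. We do not store $\gamma_i$, but only $\beta_1,\ldots,\beta_i$ and
the Hermite normal form of the ideal $\gamma_iR$. By \eqref{reduced}, this ideal has index
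$|N\gamma_i|\le C^d$.

Suppose that we have these data for some $i<J$. We compute a basis of
$I=\gamma_i^{-2}R$ by ideal arithmetic. The weights
$m_\sigma=(z_{i,\sigma}|\sigma\gamma_i|)^2$ lie between $C^{-2d}$ and $C^2$. Their logarithms
are linear combinations of $\log\sigma\xi$ and $\log|\sigma\beta_1|,\ldots,\log|\sigma\beta_i|$
with coefficients at most $2^J$, so Lemma \ref{logs} gives them to any small number of
bits. By rounding the coordinates of the vector $(m_\sigma)_\sigma$ on the basis of $R$ to
rational numbers, we find $\delta\in F$ of small size with
$m_\sigma/2\le\sigma\delta\le2m_\sigma$.

For the rational quadratic form $\Tr(y^2)$, the lattice $\delta I$ has covolume
$$
|N\delta|\,|N\gamma_i|^{-2}\disc(R)^{1/2}\le2^d\disc(R)^{1/2}.
$$
Lattice reduction gives a nonzero $\beta_{i+1}\in I$ with
$|\sigma(\delta\beta_{i+1})|\le C/2$ for all $\sigma$. Then $\gamma_{i+1}\in R$, and
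$$
z_{i+1,\sigma}|\sigma\gamma_{i+1}|=m_\sigma|\sigma\beta_{i+1}|\le C .
$$
The product of these $d$ numbers is $|N\gamma_{i+1}|\ge1$, so each of them is at least
$C^{1-d}$. This proves \eqref{reduced} for $i+1$. The conjugates of $\beta_{i+1}$ are
bounded by $C^{2d+1}$, and $(N\gamma_i)^2\beta_{i+1}$ lies in $R$. The size of $\beta_{i+1}$
therefore has a small bound that does not depend on $i$, and we can compute
$\gamma_{i+1}R=\beta_{i+1}(\gamma_iR)^2$.

For $\gamma=\gamma_J$ we have $\sigma(\xi\gamma^{2q})=(z_{J,\sigma}|\sigma\gamma|)^{2q}$. Its
logarithm is at most $2qd\log C$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algo}]
Let $q=p^N$. If $M$ is a prime power, then $M\le4q$, and we compute $x=\xi$ from its
definition. Otherwise we take $x=\xi\gamma^{2q}$ from Lemma \ref{compact}. In both cases
$x$ is a totally positive algebraic integer with $c_x=c\bmod q$. The logarithms of its
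conjugates are small, and we can compute them to any small number of bits.

The polynomial $\prod_{j\bmod q}(X-\theta_j(x))$ is fixed by $G_K$ and by $\iota$, so it lies
in $\Z[X]$. Its coefficients have small size, and we obtain them by numerical evaluation
and rounding. We factor this polynomial over $\Q$ and let $P$ be the irreducible factor
with the largest real root. By \eqref{positive}, this root is $\theta(x)$. The real field
$\Q(\theta(x))$ does not contain $K$, so $P$ is irreducible over $K$. By Lemmas \ref{gen}
and \ref{image}, it defines the layer $K_{\max(N-t,0)}$.

We carry this out for $N=n,n+1,\ldots$ until $P$ has degree $p^n$. That happens at
$N=n+t$.
\end{proof}

\section{Abelian base fields}\label{abelian}

Let $k$ again be any imaginary abelian field, of conductor $f$. We call a
$\Z_p$-extension of $k$ {\it anticyclotomic\/} if it is cut out by an odd homomorphism
$G_k\to\Z_p$. Put $m=\lcm(f,p)$. In this section $r$ runs over the integers $1\le r\le m$
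that are prime to $p$. For each $q$ we take $M=\lcm(f,q)$, $L=\Q(\zeta_M)$ and
$x_r=4\sin^2(\pi r/M)$ as before.

\begin{theorem}\label{abthm}
Let $k$ be any imaginary abelian field and $p$ any prime.
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item For every odd character $\chi$ of $\Gal(k/\Q)$, we have
$$
\sum_r\chi(r)r^{-1}c^{(r)}=2\,[\Q(\zeta_m):k]\,\Psi_\chi .
$$
\item The numbers $\theta(x_r)$, for all $r$ and $q$, generate the compositum of all
anticyclotomic $\Z_p$-extensions of $k$.
\item For every anticyclotomic $\Z_p$-extension of $k$, there are $e_r\in\Z_p$ and $t\ge0$
with the following property. For $n\ge1$, $q=p^{n+t}$ and $x=\prod_rx_r^{\,e_r\bmod q}$, the
$n$-th layer is $k_n=k(\theta(x))$, and $\bigl(\sum_{b\equiv1\bmod p^n}\rho_b(x)\bigr)^{p^n}$
is a Kummer generator for $k_n(\zeta_{p^n})/k(\zeta_{p^n})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $d=[\Q(\zeta_m):k]$. Since $M/m$ is a power of $p$ and $p\mid m$, the group $\Delta$ in
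\eqref{frob} is a union of $d$ full residue classes modulo $m$. Let $b\in\Z/M\Z$ be prime to
$p$. Each of these $d$ classes contributes exactly one solution $(a,r)$ of $ar=b$. Indeed,
the class of $a$ modulo $m$ determines $r$, and then $a$ is determined modulo $M$ because
$r$ is prime to $p$. As $\chi$ is odd and trivial on $\Delta$, formula \eqref{frob} gives
$$
\sum_r\chi(r)r^{-1}c^{(r)}(\Frob_\gL)\equiv2d\,S_\chi(\gL)\pmod q .
$$
Part (a) follows from Lemma \ref{limit}.

By class field theory, a homomorphism $G_k\to\Z_p$ is determined by its values on the ideals
$(\alpha)$ with $\alpha\equiv1\bmod p^2$, and these values are given by a linear form in
$\log_p\alpha\in k\otimes\Q_p$. If the homomorphism is odd, the form changes sign under
$\iota$. The $\Z_p$-module of odd homomorphisms therefore has rank at most $[k:\Q]/2$. The
$\Psi_\chi$ correspond to the $[k:\Q]/2$ forms $A(\chi)\sum_\sigma\chi(\sigma)^{-1}\sigma$,
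which are linearly independent over $\overline\Q_p$. By (a), the $c^{(r)}$ span a submodule
of full rank.

Hence, for every surjective odd $\psi\colon G_k\to\Z_p$, there is a relation
$p^t\psi=\sum_re_rc^{(r)}$ with $t\ge0$ and $e_r\in\Z_p$. In particular, the common kernel of
the $c^{(r)}$ is the common kernel of all odd homomorphisms, and Lemma \ref{gen} gives (b).
For $x$ as in (c), Lemma \ref{char} gives $c_x=p^t\psi\bmod q$, and Lemma \ref{gen} gives (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson} G.~W. Anderson, \emph{The hyperadelic gamma function},
Invent. Math. \textbf{95} (1989), 63--131.

\bibitem{BPW} K.~de Boer, A.~Pellet-Mary, and B.~Wesolowski, \emph{Rigorous methods for
computational number theory}, arXiv:2512.01588.

\bibitem{brink} D.~Brink, \emph{Prime decomposition in the anti-cyclotomic extension},
Math. Comp. \textbf{76} (2007), 2127--2138.

\bibitem{BHW} R.~Br\"oker, D.~Hubbard, and L.~C. Washington, \emph{Explicit computations in
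Iwasawa theory}, arXiv:1806.10473.

\bibitem{CK} J.~E. Carroll and H.~Kisilevsky, \emph{Initial layers of $\Z_l$-extensions of
complex quadratic fields}, Compositio Math. \textbf{32} (1976), 157--168.

\bibitem{CS} H.~Cohen and P.~Stevenhagen, \emph{Computational class field theory},
Algorithmic number theory, MSRI Publ. \textbf{44}, 2008, 497--534.

\bibitem{coleman} R.~F. Coleman, \emph{Anderson--Ihara theory: Gauss sums and circular
units}, Adv. Stud. Pure Math. \textbf{17} (1989), 55--72.

\bibitem{dav} H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{gras} G.~Gras, \emph{Initial layer of the anti-cyclotomic $\Z_p$-extension of
$\Q(\sqrt{-m})$ and capitulation phenomenon}, arXiv:2412.08214.

\bibitem{HK} A.~Huber and G.~Kings, \emph{Bloch--Kato conjecture and main conjecture of
Iwasawa theory for Dirichlet characters}, Duke Math. J. \textbf{119} (2003), 393--464.

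\bibitem{KM} I.~Kersten and J.~Michali\v{c}ek, \emph{$\Z_p$-extensions of complex
multiplication fields}, J. Number Theory \textbf{32} (1989), 131--150.

\bibitem{KO} J.~M. Kim and J.~Oh, \emph{Defining polynomial of the first layer of
anti-cyclotomic $\Z_3$-extension of imaginary quadratic fields of class number 1},
Proc. Japan Acad. Ser. A \textbf{80} (2004), 18--19.

\bibitem{KW} D.~Kundu and L.~C. Washington, \emph{Heuristics for anti-cyclotomic
$\Z_p$-extensions}, arXiv:2207.13199.

\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz, \emph{Factoring polynomials
with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

\bibitem{miki} H.~Miki, \emph{On the $l$-adic expansion of certain Gauss sums and its
applications}, Adv. Stud. Pure Math. \textbf{12} (1987), 87--118.

\bibitem{MN} A.~Movahhedi and T.~Nguyen Quang Do, \emph{On universal norms and the first
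layers of $\Z_p$-extensions of a number field}, arXiv:1303.0176.

\bibitem{thiel} C.~Thiel, \emph{Short proofs using compact representations of algebraic
integers}, J. Complexity \textbf{11} (1995), 310--329.

\bibitem{lcw} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed.,
Springer, 1997.

\end{thebibliography}

\end{document}
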